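\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[sc]{titlesec}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{prop}[theorem]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\sc Remark}
\numberwithin{equation}{section}

\renewcommand{\k}{\Bbbk}
\newcommand{\uk}{\underline{\Bbbk}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Hom}{\underline{\mathrm{Hom}}}
\newcommand{\Fun}{\mathrm{Fun}_{\mathrm{dg}}}
\newcommand{\Coh}{\mathscr{C}oh}
\newcommand{\Catcoh}{\mathscr{C}at_{\mathrm{dg}}^{\mathrm{coh}}(\Bbbk)}
\newcommand{\BB}{\operatorname{Bar}}
\newcommand{\sotimes}{\mathbin{\overset{\sim}{\otimes}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\triv}{\mathbf{triv}}

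\title{\sc Brace operations and\\ the twisted tensor product 2-operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle
{\footnotesize
\begin{center}\parbox{4.5in}{{\sc Abstract.}
B.~Shoikhet used the twisted tensor product of dg categories to construct a contractible 2-operad $\cO$ which acts on dg categories, dg functors and coherent natural transformations. His construction goes through a skew monoidal structure and a coherence theorem for it.

We give a short proof of this theorem which needs neither. The action is defined first, by brace operations. One evaluation shows that it is faithful, and the classical brace identities show that its image is closed under substitution. Hence $\cO$ is a suboperad of the endomorphism 2-operad, and inherits the operad axioms and the augmentation from it. Contractibility comes from the extra degeneracy of the bar resolution.
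}\end{center}}

\section{\sc Introduction}

\subsection{}
Let $\k$ be a field. For small dg categories $B,C$ over $\k$, let $\Coh(B,C)$ be the dg category of dg functors $B\to C$ and their {\it coherent natural transformations}: its complex of morphisms $\Coh(F,G)$ is the normalised Hochschild complex of $B$ with values in the bimodule $C(F-,G-)$. The {\it twisted tensor product} of Shoikhet [Sh1] is the left adjoint construction,
\begin{equation}\label{adj}
\Fun(A\sotimes B,C)\simeq\Fun(A,\Coh(B,C)).
\end{equation}
Its presentation by generators and relations in [Sh1,2] spells out this universal property. As in [Sh4, Sect.~5], we take \eqref{adj} for the definition. The products that we need are constructed below.

\subsection{}
Small dg categories, dg functors and the complexes $\Coh(F,G)$ make up a ``pre-2-category'' $\Catcoh$, in which the interchange law holds only up to homotopy. Answering a question of Drinfeld [Dr], Tamarkin [T] proved that it is an algebra over a contractible 2-operad in the sense of Batanin [Ba1,2]. A much smaller 2-operad with this property was found in [Sh2].

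Let $I_n$ be the $\k$-linear span of the ordered set $[n]=\{0<\dots<n\}$. For a 2-globular pasting diagram $D=(n_1,\dots,n_k)$, which has $k$ columns with $n_i$ cells in the $i$-th one, put
\begin{equation}\label{defO}
I_D=I_{n_k}\sotimes(I_{n_{k-1}}\sotimes(\dots\sotimes I_{n_1})\dots),\qquad \cO(D)=I_D(\min,\max).
\end{equation}
Here $\min$ and $\max$ are the extreme elements of the poset $[D]=[n_1]\times\dots\times[n_k]$ of objects of $I_D$. Our aim is a simpler proof of the main theorem of [Sh2]:

\begin{theorem}[Shoikhet]\label{main}
The complexes $\cO(D)$, with $k\ge1$ and all $n_i\ge1$, form a pruned reduced 1-terminal 2-operad which acts on $\Catcoh$. There are quasi-isomorphisms $p\colon\cO(D)\to\k[0]$ which form a map of 2-operads.
\end{theorem}

\subsection{}
The idea is to construct the action before the composition. All multilinear operations on $\Catcoh$ form a 2-operad $\cE$ under substitution, and an action of a 2-operad is by definition a map to $\cE$. We prove the following statement, in which $k=0$ and $n_i=0$ are allowed.

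\begin{theorem}\label{embed}
There are injective maps of complexes $\rho\colon\cO(D)\to\cE(D)$ whose images form a suboperad of $\cE$.
\end{theorem}

The map $\rho$ reads a morphism of $I_D$ as an expression in vertical compositions, dg functors and braces $\Theta\{\psi_1|\dots|\psi_m\}$, where the head $\Theta$ of each brace is a single variable. Applying the expression to the universal transformations gives the morphism back, so $\rho$ is injective. A substitution creates braces with compound heads, and the brace identities remove these again. This gives the operad and its action at once. The map $p$ is the evaluation of operations at the dg category $\uk$ with one object and endomorphisms $\k$, so it too respects substitution.

\subsection{}
Let us compare this with the earlier proofs. In [Sh2] the composition is built from an associator $(A\sotimes B)\sotimes C\to A\sotimes(B\sotimes C)$. One has to check that it is a dg functor and satisfies the pentagon axiom. The associativity of $\cO$ then rests on a coherence theorem for skew monoidal categories and on an interchange lemma, and the action on the self-enrichment of closed skew monoidal categories. A second route to $\cO$ is given in [Sh4]. It passes through Tamarkin's coloured 2-operad, its condensation, a whiskering map into the condensation, and a normalised quotient, which is finally identified with $\cO$. None of these steps occurs here. They are replaced by the brace identities and two short inductions, in which the signs do not matter.

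Contractibility is deduced in [Sh2] from the homotopy theory of dg categories. Shoikhet later noticed [Sh3] that the morphism complexes of $I_n\sotimes C$ are tensor powers of the bar resolution of $C$. Proposition \ref{contr} is his argument, with the classical contracting homotopy applied to one factor at a time. We claim no novelty for that part.

The other ingredients also have precedents. The brace identities are those of Getzler--Jones [GJ] and Gerstenhaber--Voronov [GV]. For their many-object form, and for the use of bar constructions to prove them, see [Ly] and [Ts, Sect.~4.7]; their link with $\sotimes$ appears in [Sh2] and [BS]. For the Hochschild complex of a single algebra, McClure and Smith [MS] consider the suboperad of the endomorphism operad generated by the cup product and the braces, and natural operations are detected on a free algebra in [BM], [BBM]. Our $\rho$ plays the role of the whiskering maps of [BBM] and [Sh4]. What we add is the observation that the categories $I_D$ themselves detect the operations coming from $\cO$, and that the whole operad structure follows from this. No result of the cited papers is used in the proofs.

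\subsection{\sc Organisation of the paper}
Section \ref{s2} describes $I_n\sotimes C$ and computes the cohomology of $\cO(D)$. In Section \ref{s3} we define $\rho$ and show that it is injective. Theorems \ref{embed} and \ref{main} are proved in Section \ref{s4}. Appendix \ref{appA} contains a proof of the brace identities, and Appendix \ref{appB} collects the definitions concerning 2-operads.

\section{\sc The twisted tensor product and the complexes $\cO(D)$}\label{s2}

\subsection{\sc Coherent natural transformations}
Differentials have degree $1$. We fix all signs by the Koszul rule and the bar construction.

A {\it word} from $x$ to $y$ in a dg category $B$ is a tensor $[c_1|\dots|c_m]=sc_1\otimes\dots\otimes sc_m$, where $|s|=-1$ and the composite $c_1\cdots c_m\colon x\to y$ is defined. There is an empty word $[\,]_x$ at each object. The words span a cocategory $\BB B$, whose comultiplication $\Delta w=\sum w'\otimes w''$ cuts a word in two in all possible ways. The bar differential $b$ is the coderivation with components $[c]\mapsto-[dc]$ and $[c_1|c_2]\mapsto(-1)^{|c_1|}[c_1c_2]$. For maps $f,g$ from $\BB B$ to a dg category with composition $\mu$, put
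\[
f*g=\mu(f\otimes g)\Delta,\qquad \partial f=df-(-1)^{|f|}fb.
\]
Let $\tau\colon\BB B\to B$ send $[c]$ to $c$ and words of other lengths to $0$. Then $\partial\tau+\tau*\tau=0$.

For dg functors $F,G\colon B\to C$, an element of $\Coh(F,G)$ is a family of maps $\Psi\colon\BB B(x,y)\to C(Fx,Gy)$ which vanish on {\it degenerate} words, that is, on words with an identity morphism among their letters. The differential is
\begin{equation}\label{delta}
\delta\Psi=\partial\Psi+G\tau*\Psi-(-1)^{|\Psi|}\Psi*F\tau .
\end{equation}
The (vertical) composition is $*$. The identity $\id_F$ sends $[\,]_x$ to $\id_{Fx}$ and non-empty words to $0$. Evaluation at the empty word gives
\begin{equation}\label{point}
\Coh(\uk,C)=C .
\end{equation}

\subsection{\sc The twisted tensor product with $I_n$}
Let $T_nC$ be the following graded category. Take $n+1$ disjoint copies $\iota_0C,\dots,\iota_nC$ of $C$, and write $\iota_jx=(x,j)$. For $1\le j\le n$ and $w\in\BB C(x,y)$, freely adjoin a morphism
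\[
e_j(w)\colon(x,j-1)\to(y,j)
\]
of degree $|w|$, which is linear in $w$ and is zero for degenerate $w$. Extend the differential of the copies of $C$ to a derivation by the equation $\delta e_j=0$, that is, by
\begin{equation}\label{de}
de_j=e_jb-\iota_j\tau*e_j+e_j*\iota_{j-1}\tau .
\end{equation}
The right-hand side vanishes on a word with an identity letter: the two terms in which this letter is multiplied cancel, and the others are zero. Applying \eqref{delta} twice and using $\partial\tau+\tau*\tau=0$ and $b^2=0$ gives $\delta^2e_j=d^2e_j$. Hence $d^2=0$.

\begin{lemma}\label{univ}
A dg functor $T_nC\to C'$ is the same as a sequence of dg functors $F_0,\dots,F_n\colon C\to C'$ together with closed elements $\Psi_j\in\Coh(F_{j-1},F_j)$ of degree $0$. Consequently, $T_nC=I_n\sotimes C$.
\end{lemma}
\begin{proof}
The $F_j$ and $\Psi_j$ are the images of $\iota_j$ and $e_j$, and compatibility with \eqref{de} says that $\delta\Psi_j=0$. These data are precisely a dg functor $I_n\to\Coh(C,C')$.
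\end{proof}

In the notation of [Sh2], $e_j[c_1|\dots|c_m]$ is $\pm\varepsilon(f_j;c_m,\dots,c_1)$, where $f_j$ is the $j$-th generator of $I_n$.

\subsection{\sc The complexes $\cO(D)$}
From now on $D=(n_1,\dots,n_k)$ is any finite sequence of integers $n_i\ge0$. Since $T_n\uk=I_n$, we have $I_D=T_{n_k}\cdots T_{n_1}\uk$; for the empty sequence, $I_\varnothing=\uk$. Since $T_0C=C$, the zero entries of $D$ do not affect $I_D$.

For $n\ge1$, Lemma \ref{univ} gives a dg functor $\pi\colon T_nC\to T_{n-1}C$ which sends $\iota_n$ to $\iota_{n-1}$, sends $e_n$ to $\id_{\iota_{n-1}}$, and preserves the other $\iota_j$ and $e_j$. Composing $n_1+\dots+n_k$ such functors, we get $p\colon I_D\to\uk$. On generators,
\begin{equation}\label{p}
p(\iota_jc)=p(c),\qquad p(e_j[\,])=1,\qquad p(e_j(w))=0\quad\text{for non-empty }w.
\end{equation}

\begin{prop}[cf.\ {[Sh3]}]\label{contr}
The map $p\colon\cO(D)\to\k[0]$ is a homotopy equivalence.
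\end{prop}
\begin{proof}
It is enough to show that $\pi\colon T_nC((x,0),(y,n))\to T_{n-1}C((x,0),(y,n-1))$ is one. Write $e=e_n$ and omit the $\iota$'s. By construction, the source consists of the tensors $c\,e(w)\,r$, where $c$ is a morphism of $C$, $w$ is a word modulo degenerate words, and $r$ is a morphism of $T_{n-1}C$. Put
\[
\eta(r)=e[\,]\,r,\qquad h(c\,e(w)\,r)=-e[c|w]\,r .
\]
Then $\eta$ is a chain map and $\pi\eta=\id$. We check that $dh+hd=\id-\eta\pi$. The terms containing $dr$ cancel because $h$ is odd, so we may drop $r$. By \eqref{de},
\[
de[c]=-c\,e[\,]+e[\,]\,c-e[dc]=(-\id+\eta\pi+hd)(c\,e[\,]),
\]
and for a non-empty word $w=[c_1|w']=[w''|c_m]$,
\begin{align*}
de[c|w]&=-c\,e(w)-e[dc|w]+(-1)^{|c|}\Big(e[cc_1|w']-e[c|bw]-(-1)^{|w''|}e[c|w'']\,c_m\Big)\\
&=(-\id+hd)(c\,e(w)).
\end{align*}
In the second case $\pi(c\,e(w))=0$, so the identity holds in both cases.
\end{proof}

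\section{\sc Braces and operations}\label{s3}
Here we realise the morphisms of $I_D$ as operations on coherent natural transformations.

\subsection{\sc The brace identities}
Let $w=[\psi_1|\dots|\psi_m]$ be a word in $\Coh(A,B)$, where $\psi_i\in\Coh(F_i,F_{i-1})$. It defines a map
\begin{equation}\label{hat}
\widehat w=\widehat F_0\diamond s\psi_1\diamond\widehat F_1\diamond\dots\diamond s\psi_m\diamond\widehat F_m\colon\ \BB A\to\BB B .
\end{equation}
Here $\widehat F$ applies $F$ to each letter, $s\psi$ sends a word $a$ to the one-letter word $[\psi(a)]$, and $\diamond$ is defined as $*$ was, with concatenation of words in place of $\mu$. For a morphism $\Theta\colon G\Rightarrow G'$ of $\Coh(B,C)$, the {\it brace} is
\[
\Theta\{w\}=\Theta\circ\widehat w\ \in\ \Coh(GF_m,G'F_0).
\]
We write $G\psi$ for the cochain $G\circ\psi$, and $Gw$ for $[G\psi_1|\dots|G\psi_m]$. If $A=\uk$, then under \eqref{point} one simply has $\Theta\{w\}=\Theta(w)$.

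\begin{prop}\label{braces}
{\rm(i)} The rules $G\mapsto(\psi\mapsto G\psi)$ and $\Theta\mapsto\Theta\{-\}$ define a dg functor
\[
L\colon\Coh(B,C)\to\Coh\big(\Coh(A,B),\Coh(A,C)\big).
\]
In particular, $\id\{w\}$ is an identity for empty $w$ and is $0$ otherwise, and
\begin{equation}\label{B1}
(\Theta_1*\Theta_2)\{w\}=\sum(-1)^{|\Theta_2||w'|}\,\Theta_1\{w'\}*\Theta_2\{w''\}.
\end{equation}
{\rm(ii)} For a dg functor $H\colon C\to C'$,
\begin{equation}\label{B2}
(HG)\psi=H(G\psi),\qquad (H\Theta)\{w\}=H(\Theta\{w\}).
\end{equation}
{\rm(iii)} For morphisms $\chi_i\colon G_i\Rightarrow G_{i-1}$ of $\Coh(B,C)$ and a morphism $\Xi$ of $\Coh(C,C')$,
\begin{equation}\label{B3}
\Xi\{\chi_1|\dots|\chi_r\}\{w\}=\sum\pm\,\Xi\big\{G_0w_0\,\big|\,\chi_1\{w_1\}\,\big|\,G_1w_2\,\big|\dots\big|\,\chi_r\{w_{2r-1}\}\,\big|\,G_rw_{2r}\big\}.
\end{equation}
The sum is over all ways to cut $w$ into possibly empty words $w_0,\dots,w_{2r}$, and the sign is the Koszul sign for moving each $s\chi_i$ past $w_0,\dots,w_{2i-2}$.
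\end{prop}

These identities are classical. We prove them in Appendix \ref{appA}.

\subsection{\sc The dg categories of operations}\label{ops}
A {\it $D$-diagram} $X$ consists of small dg categories $C_0,\dots,C_k$ and dg functors $F_{ij}\colon C_{i-1}\to C_i$, where $1\le i\le k$ and $0\le j\le n_i$. For $u\le v$ in $[D]$, put
\[
F_u=F_{k,u_k}\circ\dots\circ F_{1,u_1},\qquad X_{u,v}=\bigotimes_{i}\ \bigotimes_{u_i<j\le v_i}\Coh(F_{i,j-1},F_{ij}).
\]
For $k=0$ we read $F_u=\id_{C_0}$. Define a dg category $\cE_D$ with the set of objects $[D]$ by
\[
\cE_D(u,v)=\prod_X\Hom_\k\big(X_{u,v},\Coh(F_u,F_v)\big)\quad\text{for }u\le v,
\]
and $\cE_D(u,v)=0$ otherwise. (The product is over all $D$-diagrams, and is formed in a larger universe.) We call its morphisms {\it operations}. They are composed by taking the vertical composition of their values, using $X_{u,v'}=X_{v,v'}\otimes X_{u,v}$. Put $\cE(D)=\cE_D(\min,\max)$.

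Functors and braces can also be applied to the values of operations. Let $D=D'D''$ be a concatenation, so that a $D$-diagram is a $D'$-diagram followed by a $D''$-diagram. For an operation $\psi$ in $\cE_{D'}$ and $v\in[D'']$, let $v\cdot\psi$ be $\psi$ followed by $\Psi\mapsto F_v\Psi$. For an operation $\phi$ in $\cE_{D''}$ and a word $w=[\psi_1|\dots|\psi_m]$ in $\cE_{D'}$, let $\phi\{w\}$ be $\phi\otimes s\psi_1\otimes\dots\otimes s\psi_m$ followed by the brace. Both are operations in $\cE_D$.

The assertions of Proposition \ref{braces} are identities between multilinear maps. Precompose them with a tensor product of operations. Since the canonical map $\bigotimes\Hom(V_i,W_i)\to\Hom(\bigotimes V_i,\bigotimes W_i)$ respects differentials, shifts and permutations of the factors, we obtain the same identities for operations. Thus \eqref{B1}--\eqref{B3} hold for operations, with $v\cdot\psi$ in place of $G\psi$, and we have a dg functor
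\begin{equation}\label{L}
\cE_{D''}\to\Coh(\cE_{D'},\cE_D),\qquad v\mapsto v\cdot(-),\quad\phi\mapsto\phi\{-\}.
\end{equation}

\subsection{\sc The embedding $\rho$}
We define dg functors $\rho\colon I_D\to\cE_D$, identical on objects, by induction on the number of columns. For $D=\varnothing$ there is only one such functor. Let $D=(D',n)$, and let $t_j\in\cE_{(n)}(j-1,j)$ be the identity operation $\Psi\mapsto\Psi$. It is closed of degree $0$. By \eqref{L}, so is the coherent natural transformation $t_j\{-\}$, and so is its restriction along $\rho\colon I_{D'}\to\cE_{D'}$. Lemma \ref{univ} therefore gives a dg functor $\rho\colon I_D=T_nI_{D'}\to\cE_D$ with
\begin{equation}\label{rho}
\rho(\iota_jc)=j\cdot\rho(c),\qquad\rho(e_j[c_1|\dots|c_m])=t_j\{\rho c_1|\dots|\rho c_m\}.
\end{equation}
For example, $\cO(1,1)$ has a basis of three elements. They go to the two horizontal compositions of a pair $\Theta,\Psi$ and, up to a Koszul sign, to the homotopy $\Theta\{\Psi\}$ between them.

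\begin{prop}\label{faithful}
The dg functor $\rho\colon I_D\to\cE_D$ has a left inverse.
\end{prop}
\begin{proof}
Take the $D$-diagram with $C_0=\uk$, $C_i=T_{n_i}C_{i-1}$ and $F_{ij}=\iota_j$, and put the transformation $e_j$ in the cell $(i,j)$. These transformations are closed of degree $0$. Evaluating operations on them is thus a dg functor
\[
\ev\colon\cE_D\to\Coh(\uk,I_D)=I_D ,
\]
identical on objects. It satisfies $\ev(j\cdot\psi)=\iota_j(\ev\,\psi)$ and $\ev(t_j\{\psi_1|\dots|\psi_m\})=e_j[\ev\,\psi_1|\dots|\ev\,\psi_m]$, because braces over $\uk$ are evaluations. By \eqref{rho} and induction on $k$, the functor $\ev\circ\rho$ fixes all generators of $I_D$.
\end{proof}

\section{\sc The 2-operad $\cO$}\label{s4}

\subsection{\sc Standard operations}
Call an operation {\it standard} if it lies in the image of $\rho$. In $\cE_\varnothing$ these are the multiples of the identity. By \eqref{rho}, the standard operations in $\cE_{(D',n)}$ form the linear subcategory generated by
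\begin{equation}\label{gens}
j\cdot\chi\quad\text{and}\quad t_j\{\chi_1|\dots|\chi_r\},\qquad\text{where $r\ge0$ and $\chi,\chi_i$ are standard in $\cE_{D'}$.}
\end{equation}

\begin{lemma}\label{key}
Let $\psi$ and the letters of a word $w$ be standard operations in $\cE_{D'}$, let $v\in[D'']$, and let $\phi$ be a standard operation in $\cE_{D''}$. Then $v\cdot\psi$ and $\phi\{w\}$ are standard.
\end{lemma}
\begin{proof}
For $v=(v_1,\dots,v_l)$ we have $v\cdot\psi=v_l\cdot(\dots(v_1\cdot\psi))$, which is standard by \eqref{gens}.

For the second claim we use induction on the number $l$ of columns of $D''$. By \eqref{B1} and the formula for $\id\{w\}$, those $\phi$ for which the claim holds for all $w$ form a linear subcategory containing the identities. This settles the case $l=0$, and for $l>0$ it leaves only the generators \eqref{gens}.

If $\phi=j\cdot\chi$, then $\phi\{w\}=j\cdot(\chi\{w\})$ by \eqref{B2}, and $\chi\{w\}$ is standard by induction. If $\phi=t_j\{\chi_1|\dots|\chi_r\}$, then \eqref{B3} writes $\phi\{w\}$ as a sum of terms $\pm t_j\{\dots\}$. Each letter inside is either $v'\cdot\psi'$ for a letter $\psi'$ of $w$, or $\chi_i\{w'\}$ for a subword $w'$ of $w$. The former are standard by the first claim, and the latter by induction. So every term is of the form \eqref{gens}.
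\end{proof}

For $u\le v$ in $[D]$, the functors $F_{ij}$ with $u_i\le j\le v_i$ in a $D$-diagram form a $(v-u)$-diagram. This restriction of diagrams induces a dg functor $R\colon\cE_{v-u}\to\cE_D$, which is the translation by $u$ on objects. Directly from the definitions,
\[
R(j\cdot\chi)=(u_k+j)\cdot R\chi,\qquad R(t_j\{\chi_1|\dots|\chi_r\})=t_{u_k+j}\{R\chi_1|\dots|R\chi_r\}.
\]
Hence, column by column, $R$ preserves standard operations.

\subsection{\sc The 2-operadic composition and the action}\label{comp}
Let $E=(m_1,\dots,m_l)$. A map of 2-trees $\sigma\colon D\to E$ amounts to a decomposition $D=D^1\cdots D^l$ into possibly empty blocks of columns, together with chains
\begin{equation}\label{chain}
\min=u^i_0\le u^i_1\le\dots\le u^i_{m_i}=\max\quad\text{in }[D^i],\qquad1\le i\le l
\end{equation}
(see Appendix \ref{appB}). Its fibre over the cell $(i,j)$ of $E$ is $D_{ij}=u^i_j-u^i_{j-1}$. A $D$-diagram $X$ restricts to $D_{ij}$-diagrams $X|_{ij}$. It also defines an $E$-diagram $\sigma_*X$, whose $(i,j)$-th functor is the composite $F_{u^i_j}$ across the $i$-th block. The {\it endomorphism 2-operad} of $\Catcoh$ has the components $\cE(D)$, the unit $t_1\in\cE(1)$, and the composition
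\begin{equation}\label{subst}
m_\sigma\Big(\omega\otimes\bigotimes_{i,j}\xi_{ij}\Big)_X=\omega_{\sigma_*X}\circ\bigotimes_{i,j}(\xi_{ij})_{X|_{ij}},\qquad\omega\in\cE(E),\ \ \xi_{ij}\in\cE(D_{ij}).
\end{equation}

\begin{prop}\label{closed}
If $\omega$ and all $\xi_{ij}$ are standard, then so is the operation \eqref{subst}.
\end{prop}
\begin{proof}
Fix homogeneous standard $\xi_{ij}$. For $v\in[E]$ put $\sigma^*v=(u^1_{v_1},\dots,u^l_{v_l})\in[D]$. Formula \eqref{subst}, with the tensor product taken over $v_i<j\le v'_i$ only, defines linear maps
\[
S\colon\cE_E(v,v')\to\cE_D(\sigma^*v,\sigma^*v').
\]
We show by induction on $l$ that they all preserve standard operations. For $l=0$, $S$ is the identity.

Let $l>0$, and let $S'$ be the corresponding map for the first $l-1$ blocks. The map $S$ changes only the inputs of an operation, whereas compositions, functors and braces are applied to its values. Therefore $S(\id)=\id$, and
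\begin{gather*}
S(\omega_1\omega_2)=\pm S(\omega_1)S(\omega_2),\qquad S(j\cdot\chi)=u^l_j\cdot S'\chi,\\
S(t_j\{\chi_1|\dots|\chi_r\})=\pm(R\xi_{lj})\{S'\chi_1|\dots|S'\chi_r\},
\end{gather*}
where $R\xi_{lj}\in\cE_{D^l}(u^l_{j-1},u^l_j)$. The signs depend only on the degrees of the operations, and not on $X$. By the first formula it suffices to treat the generators \eqref{gens}. For these, $S'\chi$ and $S'\chi_i$ are standard by induction, and $R\xi_{lj}$ is standard. Lemma \ref{key} shows that the other two right-hand sides are standard.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embed}]
The maps $\rho\colon\cO(D)\to\cE(D)$ are injective by Proposition \ref{faithful}. Their images are closed under composition by Proposition \ref{closed}. The unit $t_1$ is the image of the generator $e_1[\,]$ of $\cO(1)=\k$.
\end{proof}

So $\cO$ carries a unique 2-operad structure for which $\rho$ is a map of 2-operads, that is, an action on $\Catcoh$.

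\subsection{\sc The 2-operad $\cO$ is pruned}\label{pruned}
So far $\cO$ is indexed by all 2-trees. Let $PD$ be $D$ with its zero entries deleted, so that $\cO(D)=\cO(PD)$. A map $\sigma\colon D\to E$ restricts to $P\sigma\colon PD\to PE$. We claim that $m_\sigma=m_{P\sigma}$ in $\cO$.

By \eqref{rho}, the value of $\rho(\omega)$ on a diagram does not change if we insert an empty column carrying an identity functor. Take any $PD$-diagram $X$ and extend it in this way to a $D$-diagram $\widetilde X$. Then $\sigma_*\widetilde X$ and $\widetilde X|_{ij}$ differ from $(P\sigma)_*X$ and $X|_{ij}$ only by such columns. By \eqref{subst}, the composites under $m_\sigma$ and under $m_{P\sigma}$ act in the same way on $X$. Since $\rho$ is injective, they are equal.

Thus fibres may be replaced by their pruned versions in all the axioms. Keeping only the pruned trees and the surjective maps, we obtain a pruned reduced 2-operad. Its action is strictly unital: by \eqref{rho}, the generator of $\cO(0)$ acts as $\id_F$, and the generators of $\cO(1,0)$ and $\cO(0,1)$ act as the two whiskerings by a dg functor.

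\subsection{\sc The 2-operad $\cO$ is contractible}
Call a diagram {\it trivial} if all its categories are $\uk$. For such a diagram all the complexes $\Coh(F,G)$ are $\k$, by \eqref{point}. If $X$ is trivial, so are $\sigma_*X$ and $X|_{ij}$. By \eqref{subst}, evaluation at the trivial diagrams is therefore a map of 2-operads $\cE\to\triv$, where $\triv(D)=\k[0]$.

The same evaluation is a dg functor $\cE_D\to\uk$. Its composite with $\rho$ satisfies \eqref{p}, by \eqref{rho} and the formula for $\id\{w\}$, and so it equals $p$. Hence $p\colon\cO\to\triv$ is a map of 2-operads. Its components are quasi-isomorphisms by Proposition \ref{contr}. Together with Sections \ref{comp} and \ref{pruned}, this proves Theorem \ref{main}.\qed

\begin{remark}
We have recovered the composition and the action of [Sh2], and not only the complexes. The action in [Sh2] is obtained by iterating a dg functor which sends $\id_G\otimes\Psi$ to $G\Psi$ and $\varepsilon(\Theta;\Psi_1,\dots,\Psi_m)$ to the brace. In our sign conventions this is the recursion \eqref{rho}. By Proposition \ref{faithful}, the action determines the composition. Note also that all our arguments work over any commutative ring $\k$.
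\end{remark}

\appendix

\section{\sc Proof of Proposition \ref{braces}}\label{appA}
We first show that the maps \eqref{hat} satisfy
\begin{align}
\Delta\widehat w&=\sum(\widehat{w'}\otimes\widehat{w''})\Delta,\label{A1}\\
b\widehat w&=\widehat{bw}+(-1)^{|w|}\widehat wb.\label{A2}
\end{align}
Each word occurring in $\widehat w(a)$ consists of $m+1$ stretches, produced by $\widehat F_0,\dots,\widehat F_m$ and separated by single letters. A cut of this word lies in exactly one stretch, its ends included. The cuts in the $i$-th stretch give the summand of \eqref{A1} with $w'=[\psi_1|\dots|\psi_i]$. This proves \eqref{A1}. It follows that for any maps $f,g$ from $\BB B$ to a dg category,
\begin{equation}\label{A3}
(f*g)\widehat w=\sum(-1)^{|g||w'|}\,f\widehat{w'}*g\widehat{w''}.
\end{equation}

By \eqref{A1}, the map $\gamma(w\otimes a)=\widehat w(a)$ commutes with $\Delta$. So $K=b\gamma-\gamma(b\otimes1+1\otimes b)$ satisfies $\Delta K=(K\otimes\gamma+\gamma\otimes K)\Delta$, and it has no component of length $0$. Iterating $\Delta$, we see that $K=0$ as soon as $\tau K=0$. By $\tau b=-d\tau-\tau*\tau$ and \eqref{A3},
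\[
-\tau K(w\otimes-)=\partial(\tau\widehat w)+\sum(-1)^{|w'|}\,\tau\widehat{w'}*\tau\widehat{w''}+\tau\widehat{bw}.
\]
Now $\tau\widehat w$ equals $F\tau$ for $w=[\,]_F$, equals $\psi$ for $w=[\psi]$, and vanishes for longer $w$. So the right-hand side is
\begin{align*}
&\partial(F\tau)+F\tau*F\tau&&\text{for }w=[\,]_F,\\
&\partial\psi+F_0\tau*\psi-(-1)^{|\psi|}\psi*F_1\tau-\delta\psi&&\text{for }w=[\psi],\\
&(-1)^{|\psi_1|-1}\psi_1*\psi_2+(-1)^{|\psi_1|}\psi_1*\psi_2&&\text{for }w=[\psi_1|\psi_2].
\end{align*}
All three expressions are zero, and for longer $w$ every term is zero. This proves \eqref{A2}.

\medskip
(i) In $\Theta\{w\}(a)$, an identity letter of $a$ either enters some $\psi_i$ or becomes an identity letter in the argument of $\Theta$. So $\Theta\{w\}$ vanishes on degenerate $a$. It is also zero for degenerate $w$, since the value of $\id_F$ on a word is zero or an identity. Postcomposition with $G$ is a dg functor $LG$. The formula for $\id\{w\}$ is immediate from \eqref{hat}, and \eqref{B1} is a case of \eqref{A3}. Thus $L$ preserves identities and composition. For $\Theta\colon G\Rightarrow G'$, formulas \eqref{A2} and \eqref{A3} give
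\begin{align*}
(\partial\Theta)\widehat w&=\partial(\Theta\{w\})-(-1)^{|\Theta|}\Theta\{bw\},\\
(G'\tau*\Theta)\widehat w&=G'F_0\tau*\Theta\{w\}+\big((LG')\tau*L\Theta\big)(w),\\
(\Theta*G\tau)\widehat w&=(-1)^{|w|}\Theta\{w\}*GF_m\tau+\big(L\Theta*(LG)\tau\big)(w).
\end{align*}
Add these with the coefficients $1,1,-(-1)^{|\Theta|}$. On the left we get $(\delta\Theta)\{w\}$. On the right, the first terms add up to $\delta(\Theta\{w\})$, and the second terms are the remaining terms of $(\delta L\Theta)(w)$. Hence $L\delta=\delta L$.

(ii) This is the associativity of the composition of maps.

(iii) Iterating \eqref{A1}, we get, with the stated Koszul sign,
\[
(\widehat G_0\diamond s\chi_1\diamond\dots\diamond s\chi_r\diamond\widehat G_r)\,\widehat w
=\sum\pm\,\widehat G_0\widehat w_0\diamond s\chi_1\widehat w_1\diamond\dots\diamond s\chi_r\widehat w_{2r-1}\diamond\widehat G_r\widehat w_{2r}.
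\]
Since $\widehat G\widehat w=\widehat{Gw}$, each summand is the map \eqref{hat} of the corresponding word in \eqref{B3}. It remains to apply $\Xi$.\qed

\section{\sc Batanin 2-operads}\label{appB}

\subsection{}
A sequence $D=(n_1,\dots,n_k)$ is regarded as a {\it 2-tree}, with the columns $i$ at the first level and the cells $(i,j)$, $1\le j\le n_i$, at the second. A map $\sigma\colon D\to E$ consists of a monotone map of the columns and a map of the cells over it, which is monotone on each column. Its {\it fibre} over a cell $(i,j)$ consists of the columns sent to $i$ and the cells sent to $(i,j)$.

Let $D^i$ be the block of columns sent to $i$. Let $u^i_j$ record, for each of these columns, the number of its cells sent to $(i,1),\dots,(i,j)$. This identifies maps of 2-trees with the data \eqref{chain}, and their fibres with the $D_{ij}$.

\subsection{}
A (1-terminal) dg {\it 2-operad} [Ba1] consists of complexes $\mathcal P(D)$, a closed element $1\in\mathcal P(1)$ of degree $0$, and chain maps
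\[
m_\sigma\colon\mathcal P(E)\otimes\bigotimes_\nu\mathcal P(\sigma^{-1}\nu)\to\mathcal P(D),\qquad\sigma\colon D\to E,
\]
where $\nu$ runs over the cells of $E$. The element $1$ must be a unit for the compositions along $\id_D$ and along $D\to(1)$. Associativity concerns a pair of maps $D\xrightarrow{\sigma}E\xrightarrow{\kappa}Q$, with the induced maps of fibres $\sigma_\nu\colon(\kappa\sigma)^{-1}\nu\to\kappa^{-1}\nu$. It requires that $m_\kappa$ followed by $m_\sigma$ be equal to $\bigotimes_\nu m_{\sigma_\nu}$ followed by $m_{\kappa\sigma}$.

A {\it pruned reduced} 2-operad [Ba2], [Sh2, App.~B] is defined in the same way, with three changes. Only trees with $k\ge1$ and all $n_i\ge1$, and maps surjective on cells, are used. The fibres and the maps $\sigma_\nu$ are replaced by their images under $P$. Finally, $\mathcal P(1)=\k$.

\subsection{}
The complexes $\cE(D)$ with the composition \eqref{subst} form a 2-operad, cf.\ [T, Sect.~5]. Indeed, $(\kappa\sigma)_*X=\kappa_*\sigma_*X$ and $(\sigma_*X)|_\nu=(\sigma_\nu)_*(X|_\nu)$, and restriction of diagrams is transitive. So the axioms reduce to the associativity and unitality of the composition of multilinear maps. An {\it action} of $\mathcal P$ on $\Catcoh$ is a map of 2-operads $\mathcal P\to\cE$.

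\end{document}
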